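\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HdR}{H^1_{\mathrm{dR}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{rems}{Remarks}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title[Gauss factorials in polynomial time]{On the computation of Gauss factorials in polynomial time for almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

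\begin{abstract}
Let $n\geq 2$ be an integer and let $p$ be a prime. The method of Strassen computes the Gauss factorials $\lfloor ap/n\rfloor!$ modulo $p$ in about $\sqrt p$ steps. We give a Las Vegas algorithm which, for every $n$, computes them in expected time at most $(\log p)^{11}$ for all $p$ outside a set of density zero. In particular this determines the $p$-adic Gauss sums of order $n$, including their root of unity. The proof computes the Cartier operator of a Fermat curve of auxiliary degree, with an exponent of $\log p$ that does not depend on the degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec_intro}

Let $n\geq2$ be an integer and let $p$ be a prime number. The residues
$$\lfloor ap/n\rfloor! \pmod p\qquad (0<a<n)$$
are called \emph{Gauss factorials} \cite{CD}. Assume for a moment that $p\equiv 1 \pmod n$. By Stickelberger's congruence, their inverses are, up to sign, the $p$-adic leading coefficients of the Gauss sums of order $n$. Their $n$th powers can therefore be expressed through Jacobi sums \cite{BEW}. For example, a theorem of Jacobi gives
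\begin{equation}\label{eq_Jacobi}
\left(\frac{p-1}{3}\right)!^{\,3}\equiv \frac1A \pmod p,\qquad\text{where } 4p=A^2+27B^2,\quad A\equiv 1 \pmod 3 .
\end{equation}
Jacobi sums of fixed order can be found in polynomial time by lattice reduction (\textit{cf.} \cite{BK}). However, a formula like (\ref{eq_Jacobi}) does not say \emph{which} cube root of $1/A$ the factorial is. This is the $p$-adic counterpart of Kummer's problem on the determination of Gauss sums, for which see \cite{BE}. We study the question of whether the root, and more generally any Gauss factorial, can be computed in time polynomial in $\log p$.

The standard algorithm takes exponential time.

\begin{thm}[{\cite{Strassen,BGS}}]\label{thm_BGS}
For $0\leq m<p$, one can compute $m!$ modulo $p$ in $m^{1/2}(\log p)^{O(1)}$ bit operations.
\end{thm}

The remainder trees of Costa, Gerbicz and Harvey \cite{CGH} treat all primes $p\leq x$ together in time $x(\log x)^{O(1)}$, but they do not help with a single prime.

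We write $n_p$ for the largest divisor of $p-1$ all of whose prime factors divide $n$. A \emph{Las Vegas algorithm} uses random bits and always returns the correct answer. We prove:

\begin{thm}\label{main_thm}
There is a Las Vegas algorithm which, given a prime $p$ and integers $0<a<n$, computes $\lfloor ap/n\rfloor!$ modulo $p$ in an expected number of at most
$$c(n\,n_p)\cdot(\log p)^{10}$$
bit operations. Here $c$ is a function which does not depend on $p$, $a$ or $n$.
\end{thm}

Thus $\lfloor p/3\rfloor!$ is computed in polynomial time for every $p\not\equiv1\pmod 9$, and $\lfloor p/5\rfloor!$ for every $p\not\equiv 1\pmod{25}$. Since the exponent is absolute, we can also let $n_p$ grow with $p$.

\begin{corr}\label{main_cor}
Fix $n\geq2$. For all primes $p$ outside a set of density zero, this algorithm computes each Gauss factorial $\lfloor ap/n\rfloor!$ modulo $p$ in expected time at most $(\log p)^{11}$.
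\end{corr}

Let $\Gamma_p$ be Morita's $p$-adic Gamma function. For $p\equiv1\pmod n$, the Gross--Koblitz formula \cite{GK} identifies the Gauss sums of order dividing $n$ with the numbers $-\varpi^{a(p-1)/n}\Gamma_p(a/n)$, where $\varpi^{p-1}=-p$.

\begin{corr}\label{cor_Gamma}
Fix $n\geq 2$. For all primes $p\equiv 1\pmod n$ outside a set of density zero, the values $\Gamma_p(a/n)$, $0<a<n$, can be computed modulo $p^m$ in expected time polynomial in $m\log p$.
\end{corr}

We deduce these results from the next theorem, which has no exceptional primes.

\begin{thm}\label{main_thm_bis}
There is a Las Vegas algorithm which, given an integer $N\geq3$ and a prime $p$, computes all the binomial coefficients
$$\binom{\lfloor ap/N\rfloor+\lfloor bp/N\rfloor}{\lfloor ap/N\rfloor} \pmod p\qquad(a,b\geq1,\ a+b<N)$$
in expected time $O_N((\log p)^{10})$.
\end{thm}

\begin{rems}
\begin{enumerate}
\item Theorem \ref{main_thm} is not a polynomial bound for every prime. It says nothing useful when $n_p$ is very large, for instance when $n=3$ and $p=2\cdot3^t+1$. That case is not settled here.
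\item The dependence on $N$ is effective but enormous. We make no claim of practicality, and we have not tried to optimize the exponent.
\end{enumerate}
\end{rems}

The proof has two parts.

\begin{itemize}
\item Step 1: passage to an auxiliary level. Binomial coefficients of level $n$ only determine powers of the factorial, as in (\ref{eq_Jacobi}). We work instead at the level $N=n\,n_p$. Put $x=\lfloor p/N\rfloor!$. The binomial coefficients of level $N$ give $x^N$, and Fermat's little theorem gives $x^{p-1}$. Together they give $x^{n_p}$, and this determines the factorials of level $n$. The price is that $p\not\equiv1\pmod N$. The binomial coefficients we need are then off-diagonal entries of the Cartier operator on the de Rham cohomology of the Fermat curve of degree $N$, and Jacobi sums only give products of such entries.

\item Step 2: the Cartier operator. We have to compute the action of the Verschiebung $V$ of the Fermat Jacobian $J$ on $\HdR(J)$. We realize $V$ as a matrix entry of an endomorphism of $J^8$ whose degree has only prime factors $\ell=O_N(\log p)$. Using the complex multiplication of $J$, we factor this endomorphism into isogenies of degree $\ell^8$, whatever the dimension of $J$. Then we follow the de Rham cohomology along the chain.
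\end{itemize}

Step 2 builds on earlier work. The embedding of an isogeny into one of smooth degree rests on a lemma of Kani \cite{Kani} and on Zarhin's trick. It was made into an algorithm by Robert \cite{Robert_SIDH,Robert_eval}, following the attack of Castryck and Decru \cite{CastryckDecru} on SIDH. Robert \cite{Robert_app} applied it to the Verschiebung in order to compute canonical lifts and to count points in time polynomial in $\log p$. In that method, as in Pila's algorithm \cite{Pila}, the exponent of $\log p$ grows with the dimension. This is not enough for Corollary \ref{main_cor}, because $n_p$ is unbounded on every set of primes of density one.

The idea of splitting $\ell$ in a ring of endomorphisms is used for point counting by Gaudry, Kohel and Smith \cite{GKS} and by Abelard \cite{Abelard}, and for isogenies in \cite{DJRV}. Our construction of quotients, by averaging over a subgroup of a theta group, is in the spirit of Couveignes--Ezome \cite{CE} and Lubicz--Robert \cite{LR}. What we add is the extraction of the root in Step 1, and a form of Step 2 whose exponent is independent of the genus.

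Section \ref{sec_Cartier} carries out Step 1. Section \ref{sec_models} explains how we represent abelian varieties and their de Rham cohomology. Section \ref{sec_CM} constructs the auxiliary primes and the torsion points of $J$. Section \ref{sec_quotient} treats a single isogeny of the chain, and section \ref{sec_V} completes the proof of Theorem \ref{main_thm_bis}.

\section{Notation}\label{sec_notation}

Throughout, $N\geq3$ is an integer, $p$ is a prime and $L=\log p$. A quantity is \emph{bounded} if it is $O_N(1)$. All implied constants are effective. We may and do assume that $p$ exceeds any given bounded quantity, since otherwise the factorials can be multiplied out. The symbol $\widetilde O$ hides a bounded factor and a power of $\log L$.

Let $k$ be the field with $p^{2N\varphi(N)}$ elements. We use the standard algorithms for finite fields \cite{GG}. An operation in a finite field $k'$ takes time quasi-linear in $\log\#k'$. The roots in $k'$ of a polynomial of bounded degree are found with an expected number $O_N(\log\#k')$ of operations.

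A computation over $k'$ is \emph{small} if it takes a bounded number of field operations. Linear algebra of bounded size is small. So is a Gr\"obner basis computation on a bounded number of polynomials of bounded degree in a bounded number of variables.

Let $C$ be the projective Fermat curve $x^N+y^N=1$ over $\F_p$. Its genus is $g=(N-1)(N-2)/2$. Let $J$ be its Jacobian, and let $F,V\in\operatorname{End}(J)$ be the Frobenius and the Verschiebung. Thus $FV=VF=p$, and the Rosati involution $\dagger$ exchanges $F$ and $V$. The group $\mu=\mu_N(k)\times\mu_N(k)$ acts on $C_k$ by scaling $x$ and $y$. The induced action on $J_k$ preserves the polarization, and
\begin{equation}\label{eq_semilinear}
F\circ h=h^p\circ F,\qquad V\circ h^p=h\circ V\qquad(h\in\mu).
\end{equation}

\section{Factorials and the Cartier operator}\label{sec_Cartier}

In this section we derive the results of the introduction from Theorem \ref{main_thm_bis}, and we relate that theorem to $V$. For $0\leq a<N$ we put $i_a=\lfloor ap/N\rfloor$ and $G(a)=i_a!\in\F_p^\times$.

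\begin{prop}\label{prop_root}
Let $d=\gcd(N,p-1)$. Given the binomial coefficients of Theorem \ref{main_thm_bis}, one can compute $G(a)$ for all multiples $a<N$ of $d$ with $O_N(L)$ operations in $\F_p$.
\end{prop}

\begin{proof}
Put $x=G(1)$. For $1\leq a\leq N-2$, the integer $\epsilon_a=i_{a+1}-i_a-i_1$ is $0$ or $1$, and
$$G(a+1)=G(a)\cdot x\cdot\binom{i_a+i_1}{i_a}\cdot i_{a+1}^{\epsilon_a}.$$
Hence we can compute $c_a=G(a)/x^a$ for all $a<N$. Since $i_1+i_{N-1}=p-1$, Wilson's theorem gives $G(1)G(N-1)=(-1)^{i_1+1}$. So we know
$$x^N=(-1)^{i_1+1}/c_{N-1}.$$
Choose $0\leq e<p$ with $eN\equiv d\pmod{p-1}$. Then $x^d=(x^N)^e$, and $G(a)=c_a\,(x^d)^{a/d}$ whenever $d\mid a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}, assuming Theorem \ref{main_thm_bis}]
Take $N=n\,n_p$, which is at least $3$ for $p$ odd. Then $\gcd(N,p-1)=n_p$ and $\lfloor ap/n\rfloor!=G(a\,n_p)$. We apply Proposition \ref{prop_root}.
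\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
Let $t\geq1$. By Dirichlet's theorem, the primes $p$ with $n_p\nmid n^t$ have density at most $\sum_{\ell\mid n}\ell^{-t}$, the sum being over the prime factors of $n$. On the other primes, $c(n\,n_p)$ takes finitely many values, so $c(n\,n_p)\leq \log p$ with finitely many exceptions. Letting $t\to\infty$ shows that the primes with $c(n\,n_p)>\log p$ have density zero.
\end{proof}

The next observation is standard (\textit{cf.} \cite{BK}).

\begin{lem}\label{lem_Weil}
Let $\pi\in\Z[\zeta_N]$ be non-zero, with the same absolute value in all complex embeddings. Then $\pi^{2N}$ can be computed from the ideal $(\pi)$ by finding a shortest vector in a lattice of rank $\varphi(N)$.
\end{lem}

\begin{proof}
For $0\neq z\in\Z[\zeta_N]$, the arithmetic-geometric mean inequality gives $\Tr(z\bar z)\geq\varphi(N)$. By Kronecker's theorem, equality holds exactly when $z$ is a root of unity. So the shortest vectors of $(\pi)$ for the trace form are the products of $\pi$ by roots of unity, whose orders divide $2N$.
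\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Gamma}]
Let $\tau=-\varpi^{a(p-1)/n}\Gamma_p(a/n)$ be the Gauss sum. The element $\tau^n\in\Z[\zeta_n]$ has all its absolute values equal to $p^{n/2}$, and Stickelberger's theorem gives the ideal it generates. Lemma \ref{lem_Weil}, with $n$ in place of $N$, yields
$$\tau^{2n^2}=p^{2an}\,\Gamma_p(a/n)^{2n^2}.$$
On the other hand, put $j=(n-a)(p-1)/n=\lfloor (n-a)p/n\rfloor$. We have $a/n\equiv j+1\pmod p$, so $\Gamma_p(a/n)\equiv(-1)^{j+1}j!\pmod p$. This residue is given by Corollary \ref{main_cor}. Since $p\nmid 2n$, Hensel lifting finishes the computation.
\end{proof}

We now recall the cohomology of $C$ \cite{Gross}. The differentials of the second kind
$$\omega_{a,b}=x^{a}y^{b-N}\frac{dx}{x}\qquad(0<a,b<N,\ a+b\neq N)$$
form a basis of $\HdR(C)=\HdR(J)$. Those with $a+b<N$ are regular. By a theorem of Oda \cite[\S5]{Oda}, the endomorphism $V^*$ of $\HdR(C)$ sends the class of $\omega_{a,b}$ to the class of the regular differential $\mathcal C(\omega_{a,b})$, where $\mathcal C$ is the Cartier operator.

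\begin{lem}\label{lem_Cartier}
Let $a,b\geq1$ with $a+b<N$. Write $pa=a^*+Ni_a$ and $pb=b^*+Ni_b$. Then
$$V^*\omega_{a^*,b^*}=\binom{i_a+i_b}{i_a}\,\omega_{a,b}.$$
\end{lem}

\begin{proof}
Since $p\nmid N$, we have $0<a^*,b^*<N$ and $a^*+b^*\neq N$. From $b^*-N=p(b-N)+N(p-1-i_b)$ we get
$$\omega_{a^*,b^*}=(x^ay^{b-N})^p\sum_{m=0}^{p-1-i_b}(-1)^m\binom{p-1-i_b}{m}x^{N(m-i_a)}\frac{dx}x.$$
The Cartier operator kills $x^j\,dx/x$ for $p\nmid j$ and fixes $dx/x$. So only the term $m=i_a$ survives. Its coefficient is $(-1)^{i_a}\binom{p-1-i_b}{i_a}\equiv\binom{i_a+i_b}{i_a} \pmod p$.
\end{proof}

Theorem \ref{main_thm_bis} is therefore a consequence of the following statement, whose proof takes up the remaining sections.

\begin{thm}\label{thm_V}
The matrix of $V^*$ in the basis $(\omega_{a,b})$ can be computed by a Las Vegas algorithm in expected time $\widetilde O(L^9)$.
\end{thm}

\section{Models of abelian varieties}\label{sec_models}

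Our general reference for abelian varieties is \cite{Mumford}. Let $X$ be an abelian variety over $k$ of bounded dimension, with Poincar\'e bundle $\mathcal P$. To a polarization $\psi$ of $X$ we attach the line bundle
$$\LL_\psi=\big((1,\psi)^*\mathcal P\big)^{\otimes2}.$$
It is symmetric and defines the polarization $4\psi$. For an isogeny $u:Y\to X$ we have
\begin{equation}\label{eq_functorial}
u^*\LL_\psi\simeq\LL_{u^*\psi}.
\end{equation}

Suppose that $\psi$ is principal and that $\mu$ acts on $(X,\psi)$. Over $\bar k$, the bundle $\LL_\psi$ is the fourth power of an ample bundle. Hence it embeds $X$ in a projective space of bounded dimension, as a scheme-theoretic intersection of quadrics \cite{Mumford_quad}. As it is symmetric, the addition is given at every point of $X\times X$ by some tuple of forms of bidegree $(2,2)$ \cite{LangeRuppert}. Such tuples are called \emph{addition laws}.

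Choose a basis $s_0,\dots,s_m$ of $H^0(X,\LL_\psi)$ in which $s_0$ is an eigenvector of $[-1]$, and put $D=\dv(s_0)$. A \emph{model} of $X$ consists of the following data over $k$, written in these coordinates:
\begin{enumerate}
\item a basis of the quadrics containing $X$;
\item a basis of the addition laws of bidegree $(2,2)$;
\item the origin, and the projective transformations which induce $-1$ and the elements of $\mu$.
\end{enumerate}

Given a model, adding two points is a small computation. The same is true of finding a function with a prescribed principal divisor of bounded degree on $X$ or $X\times X$, and of expanding it to bounded order at a point outside that divisor. We call a Taylor expansion of bounded order a \emph{jet}.

Projective equations for Jacobians can be constructed effectively, for instance by \cite{Anderson}. So, in a time depending only on $N$, we can construct these data for the Fermat Jacobian over $\Q$, with the action of $\mu$ over $\Q(\zeta_N)$, together with an Abel--Jacobi map. For $p$ large they reduce to a model of $J$ whose coordinates are defined over $\F_p$. In this model, $F$ raises the coordinates to the $p$th power.

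\begin{lem}\label{lem_random}
Let $k'/k$ be a finite extension. Given a model of $X$, one can draw a uniformly distributed point of $X(k')$ with an expected number $O_N(\log\#k')$ of operations in $k'$. It lies on a given effective divisor of $X_{\bar k}$ of degree $\Delta$ with probability $O_N(\Delta/p)$.
\end{lem}

\begin{proof}
Let $e=\dim X$ and let $\delta$ be the degree of $X$. Choose a finite linear projection $X\to\PP^e$. Draw $y\in\PP^e(k')$ and $j\in\{1,\dots,\delta\}$ uniformly, and list the $k'$-points of the fibre at $y$. Return the $j$th one if it exists, and otherwise start again. All points of $X(k')$ are equally likely. By the Weil bounds, a trial succeeds with probability at least $1/(2\delta)$.

The last assertion holds because a variety of dimension $e-1$ and degree $\Delta$ has at most $\Delta\cdot\#\PP^{e-1}(k')$ points with coordinates in $k'$.
\end{proof}

We need a description of $\HdR(X)$ that behaves well under isogenies. Let $B$ be an effective divisor defining a separable polarization, with equations $u_i$ on an affine cover $(U_i)$. We write $\partial\log u$ for $\partial u/u$. Let $\HH(X,B)$ be the space of pairs $(\partial,\eta)$, where $\partial$ is an invariant vector field and $\eta$ is a closed rational $1$-form such that
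$$\eta_i=\eta-d(\partial\log u_i)$$
is regular on $U_i$ for each $i$. Since $\eta_i-\eta_j=d(\partial\log(u_j/u_i))$, such a pair gives a \v Cech--de Rham cocycle. Its class $[\partial,\eta]\in\HdR(X)$ does not depend on the $u_i$.

\begin{lem}\label{lem_dR}
\begin{enumerate}
\item The map $\HH(X,B)\to\HdR(X)$ is an isomorphism. It commutes with pull-back by separable isogenies.
\item If $B=B_1+\dv(f)$ and $(\partial,\eta)\in\HH(X,B)$, then the pair $(\partial,\eta-d(\partial\log f))$ lies in $\HH(X,B_1)$ and has the same class.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the exact sequence
$$0\to H^0(X,\Omega^1)\to\HdR(X)\to H^1(X,\OO_X)\to0.$$
The pairs with $\partial=0$ form $H^0(X,\Omega^1)$. The image of $[\partial,\eta]$ in $H^1(X,\OO_X)$ is the class of $(\partial\log(u_j/u_i))$. Up to sign, this is the image of $\partial$ under the differential of the polarization, which is an isomorphism.

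By exactness, the cocycle $(\partial\log(u_j/u_i))$ can be completed, for every $\partial$, by closed forms $\eta_i$ to a \v Cech--de Rham cocycle. The forms $\eta_i+d(\partial\log u_i)$ then glue to a form $\eta$ with $(\partial,\eta)\in\HH(X,B)$. This proves bijectivity. The other assertions are read off from the cocycles.
\end{proof}

When $X$ has a model, we identify $\HdR(X)$ with $\HH(X,D)$. The forms $\eta$ then have poles bounded by $2D$, so a small computation gives a basis. By Lemma \ref{lem_dR}, small computations also give the action of $\mu$, and that of any isomorphism induced by a projective transformation. For $X=J$, the coordinates of the $\omega_{a,b}$ in this basis are computed once in characteristic zero and reduced modulo $p$.

\section{Complex multiplication on the Fermat Jacobian}\label{sec_CM}

The characters of $\mu$ which occur in the first cohomology of $C$ are the $(\xi,\xi')\mapsto\xi^a\xi'^b$ with $a,b,a+b\not\equiv0\pmod N$. Each occurs once, and none has order $\leq2$.

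Let $R$ be the image of $\Z[\mu]$ in $\operatorname{End}(J_k)$. Then $E=R\otimes\Q$ has dimension $2g$. It is a product of fields $E_j=\Q(\zeta_{d_j})$ with $d_j\mid N$ and $d_j\geq3$. The Rosati involution sends $h\in\mu$ to $h^{-1}$, so it induces the complex conjugation $r\mapsto\bar r$ on $E$. Fourier inversion on $\mu$ shows that $N^2\OO_E\subset R$. For every prime $\ell\nmid Np$, the Tate module $T_\ell J$ is thus free of rank one over $R\otimes\Z_\ell=\OO_E\otimes\Z_\ell$.

\begin{prop}\label{prop_primes}
In time $\widetilde O(L^2)$ one can find a set $S$ of odd primes $\ell\nmid 3Np$, and for each $\ell\in S$ elements $\lambda_{\ell,1},\dots,\lambda_{\ell,g}$ of $R$, with the following properties.
\begin{enumerate}
\item Each $\ell\in S$ is $O_N(L)$, and $M=\prod_{\ell\in S}\ell$ satisfies $p<M=O_N(pL)$.
\item We have $\ell=\prod_{i=1}^g\lambda_{\ell,i}\bar\lambda_{\ell,i}$. The $2g$ factors have norm $\ell$ and generate distinct maximal ideals of $R\otimes\Z_\ell\simeq\Z_\ell^{2g}$.
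\item Each $\lambda_{\ell,i}$ is given in the form $\sum_{h\in\mu}c_hh$, with integers $c_h=O_N(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a prime $\ell$ \emph{good} if it is the norm of an element $\rho\equiv1\pmod{N^2}$ of $\Z[\zeta_N]$. Then $\ell\equiv1\pmod{N^2}$. The good primes are those which split completely in the ray class field of $\Q(\zeta_N)$ of modulus $N^2$. By the Chebotarev density theorem, the product of the good primes up to some bound $O_N(L)$ exceeds $p$. By the unit theorem, $\rho$ can be chosen with all its conjugates $O_N(\ell^{1/\varphi(N)})$.

We list the elements $\rho\equiv1\pmod{N^2}$ with all conjugates at most $H$, and double $H$ until the product of the distinct prime norms exceeds $p$. This happens with $H^{\varphi(N)}=O_N(L)$, so the list has length $O_N(L)$. Let $S$ be a minimal set of these primes with product larger than $p$. It satisfies (1).

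Let $\ell\in S$, and let $\rho_j$ be the norm of $\rho$ to $E_j$. For each $j$, let $\tau$ run over representatives of $\operatorname{Gal}(E_j/\Q)$ modulo complex conjugation. We take for the $\lambda_{\ell,i}$ the elements of $E$ with component $\tau\rho_j$ in $E_j$ and component $1$ elsewhere. They lie in $1+N^2\OO_E\subset R$. They satisfy (2), because $\rho_j$ has norm $\ell$ and $\ell$ splits completely in $E_j$. Their conjugates are $O_N(L)$, so Fourier inversion gives (3).
\end{proof}

For $\ell\in S$, let $k_\ell$ be the extension of $k$ of degree $\ell-1$. Let $\lambda$ be one of the $\lambda_{\ell,i}$ or $\bar\lambda_{\ell,i}$. The group $J[\lambda]$ has order $\ell$ and is defined over $k$. Its points are therefore rational over $k_\ell$.

\begin{lem}\label{lem_torsion}
A generator of $J[\lambda]$ can be found in expected time $\widetilde O(L^6)$.
\end{lem}

\begin{proof}
The Frobenius eigenvalues of $J$ over the field with $p^{\varphi(N)}$ elements are Jacobi sums, up to sign \cite{Weil}. Once the $N$th cyclotomic polynomial has been factored modulo $p$, Stickelberger's theorem gives the ideals they generate \cite[Chapter 11]{BEW}. Lemma \ref{lem_Weil} then gives their $2N$th powers in time $O_N(L^3)$, by lattice reduction in bounded rank. These powers are the Frobenius eigenvalues over $k$. So we know $\#J(k_\ell)=\ell^vw$ with $\ell\nmid w$. This integer has $O_N(L^2)$ digits.

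The $\ell$-part of $J(k_\ell)$ is a direct sum of $2g$ non-trivial cyclic groups, one for each maximal ideal of $R\otimes\Z_\ell$. The element $w\,(\ell/\lambda)^v$ of $R$ is invertible on the summand belonging to $\lambda$. It kills the other summands and the part of order prime to $\ell$. Applied to a random point of $J(k_\ell)$, it gives a non-zero point with probability at least $1/2$. We multiply that point by $\ell$ until it has order $\ell$.

This takes $\widetilde O(L^2)$ operations in $k_\ell$, each of cost $\widetilde O(L^2)$. The construction of $k_\ell$ also fits within the stated bound.
\end{proof}

\section{Isogenies of degree $\ell^8$}\label{sec_quotient}

In this section $(X,\psi)$ is a principally polarized abelian variety over $k$ of dimension $8g$, with an action of $\mu$ and a model. We assume that $\Z[\mu]$ acts through $R$, and that $T_\ell X$ is free of rank $8$ over $R\otimes\Z_\ell$.

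Fix $\lambda=\lambda_{\ell,i}$. The groups $X[\lambda]$ and $X[\bar\lambda]$ have order $\ell^8$. Let $K_1\subset X[\lambda]$ and $K_2\subset X[\bar\lambda]$ be subgroups of order $\ell^4$, defined over $k$. We assume that $K=K_1\oplus K_2$ is isotropic for the Weil pairing of $\psi$ on $X[\ell]$. Let
$$\phi:X\longrightarrow X'=X/K$$
be the quotient map. The ring $R$ acts on $K_1$ and on $K_2$ by scalars, so it acts on $X'$.

The polarization $\lambda^*\psi=\psi\circ\bar\lambda\lambda$ has kernel $X[\lambda]\oplus X[\bar\lambda]$. On this kernel, its commutator pairing differs from the Weil pairing by the action of $\ell/(\lambda\bar\lambda)$, which is an invertible scalar. Hence $K$ is maximal isotropic for $\lambda^*\psi$. By \cite[\S23]{Mumford}, there is a principal polarization $\psi'$ of $X'$ with
\begin{equation}\label{eq_polarization}
\phi^*\psi'=\lambda^*\psi .
\end{equation}
It is unique, so it is defined over $k$ and preserved by $\mu$.

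\begin{prop}\label{prop_quotient}
Suppose that generators of $K_2$ are given, with coordinates in a finite extension $k'$ of $k$. There is a model of $X'$, depending only on the model of $X$, on $\lambda$ and on $K$, for which each of the following tasks takes an expected number $\widetilde O(L^4+\log\#k')$ of operations in $k'$:
\begin{enumerate}
\item computing this model;
\item computing $\phi(P)$ for a given $P\in X(k')$;
\item computing the matrix of $\phi^*:\HdR(X')\to\HdR(X)$.
\end{enumerate}
\end{prop}

The space of sections of $\lambda^*\LL_\psi$ is never written down. We only evaluate a bounded number of its elements near a bounded number of points.

\subsection{Coordinates on the quotient}

Put $\LL=\LL_\psi$, $\LL'=\LL_{\psi'}$ and $\MM=\lambda^*\LL$. By (\ref{eq_functorial}) and (\ref{eq_polarization}), we may fix an isomorphism $\MM\simeq\phi^*\LL'$ over $k$.

Descent along $\phi$ lifts the translations by $K$ to an action $Q\mapsto\tilde Q$ on $\MM$. Its invariant sections are $\phi^*H^0(X',\LL')$. Descent along $\lambda$ likewise gives an action of $X[\lambda]$, whose invariant sections are $\lambda^*H^0(X,\LL)$.

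Since $\LL$ and $\LL'$ are symmetric, both actions have the property that conjugation by $[-1]$ carries the lift of $Q$ to the lift of $-Q$. Two lifts of a group with this property differ by a character whose square is trivial. As $\ell$ is odd, the two actions agree on $K_1$.

\begin{lem}\label{lem_average}
The formula
$$Ts=\sum_{Q\in K_2}\tilde Q(\lambda^*s)$$
defines an isomorphism $T:H^0(X,\LL)\to\phi^*H^0(X',\LL')$. It is defined over $k$ and sends eigenvectors of $[-1]$ to eigenvectors.
\end{lem}

\begin{proof}
The section $Ts$ is invariant under $K_2$ by construction. It is invariant under $K_1$ because $\lambda^*s$ is, and because the lifts of elements of $K$ commute.

The section $\tilde Q(\lambda^*s)$ is an eigenvector for $X[\lambda]$, whose character is the commutator pairing of $\MM$ with $Q$. That pairing is the fourth power of the pairing of $\lambda^*\psi$. For the latter, $X[\lambda]$ is maximal isotropic, and it meets $K_2$ trivially. So distinct points $Q\in K_2$ give distinct characters, and $Ts\neq0$ for $s\neq0$. The source and the target of $T$ both have dimension $4^{8g}$, so $T$ is bijective.

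The last sentence holds because $K_2$ and its lift are stable under the Galois group and under $[-1]$.
\end{proof}

We use the $Ts_j$ as coordinates on $X'$, and we let $D'$ be the divisor of $Ts_0$ on $X'$. Define rational functions $f_Q$ on $X$ by $\tilde Q(\lambda^*s_0)=f_Q\cdot\lambda^*s_0$. Then $\phi=(\phi_0:\dots:\phi_m)$, where
\begin{equation}\label{eq_phi}
\phi_j(x)=\frac{Ts_j}{\lambda^*s_0}(x)=\sum_{Q\in K_2}f_Q(x)\cdot\frac{s_j}{s_0}(\lambda x+\lambda Q).
\end{equation}

\begin{lem}\label{lem_eval}
There is an effective divisor $Z$ on $X_{\bar k}$, of degree $O_N(L^7)$, with the following property. For $x\in X(k')$ one can decide whether $x\in Z$, and if $x\notin Z$ compute jets of all the $\phi_j$ at $x$, with $\widetilde O(L^4)$ operations in $k'$.
\end{lem}

\begin{proof}
We first remove the need to normalize the $f_Q$. The group law and the symmetry of the lift give
$$f_{Q+Q'}(x)=f_Q(x)f_{Q'}(x+Q),\qquad f_Q(-x)=f_{-Q}(x).$$
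In particular $f_Q(x+Q)f_{-Q}(x+2Q)=1$. It follows that
\begin{equation}\label{eq_normalize}
f_{2Q}(x)=\frac{f_Q(x)}{f_Q(-x-2Q)}.
\end{equation}
The right side does not change when $f_Q$ is multiplied by a constant, and doubling permutes $K_2$. So it suffices to evaluate, for each $Q\in K_2$, some function with the same divisor as $f_Q$.

For a point $P$, put $D_P=t_P^*D-D$, where $t_P$ is the translation by $P$. Fix $Q$ and let $P=\lambda Q$. Then $\dv(f_Q)=\lambda^*D_P$ and $\bar\lambda P=0$.

We now proceed as in Miller's algorithm \cite{Miller}. If $r\in R$ is an isogeny, then $r^*D_P$ is linearly equivalent to $D_{\bar rP}$, because $r^\dagger=\bar r$. Let $m_r$ denote a function with divisor $r^*D_P-D_{\bar rP}$. The function we want is $m_\lambda$. Choose functions $\gamma$ on $X\times X$ and $\beta_{P_1,P_2}$ on $X$ with
$$\dv(\gamma)=\mathrm{add}^*D_P-\mathrm{pr}_1^*D_P-\mathrm{pr}_2^*D_P,\qquad
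\dv(\beta_{P_1,P_2})=D_{P_1}+D_{P_2}-D_{P_1+P_2}.$$
The first exists because $D_P$ is algebraically equivalent to zero, and the second by the theorem of the square. If $r$, $r'$ and $r+r'$ are isogenies, a comparison of divisors shows that we may take
\begin{equation}\label{eq_Miller}
m_{r+r'}(x)=m_r(x)\,m_{r'}(x)\,\gamma(rx,r'x)\,\beta_{\bar rP,\bar r'P}(x).
\end{equation}
The functions $\gamma$, $\beta_{P_1,P_2}$ and $m_{\pm h}$ for $h\in\mu$ have divisors of bounded degree. They are therefore found and expanded by small computations.

Write $\lambda=\sum c_hh$ and put $c=1+\sum|c_h|$. Starting from the elements $\pm h$, we reach $c$, $-c$ and each non-zero $c_hh$ by doubling and adding. We then add the $c_hh$ to $c$ one at a time, and finally add $-c$. This chain ends at $\lambda$ and has length $O_N(\log L)$. All its members are isogenies, since none of their conjugates vanishes. Running (\ref{eq_Miller}) along the chain, with the same choice of functions at $x$ and at $-x-2Q$, gives a jet of $f_{2Q}$ with $O_N(\log L)$ operations. There are $\ell^4$ points $Q$, so (\ref{eq_phi}) has the stated cost.

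The computation is valid provided that $x$ avoids $O_N(\ell^4\log L)$ divisors, each a translate of some $r^*D$ with $r\in R$ an isogeny whose conjugates are $O_N(L)$. These conditions are tested along the way. The degree of $r^*D$ is a bounded multiple of $\Tr(r\bar r)$ \cite[\S21]{Mumford}, hence is $O_N(L^2)$. We let $Z$ be the sum of these divisors, including $\lambda^*D$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_quotient}}

By Lemma \ref{lem_random}, a random point of $X(k')$ avoids any given divisor of degree $O_N(L^7)$ with probability at least $1/2$. All the points below are chosen in this way, and redrawn if necessary.

(1) We use interpolation. The multiplicity of an effective divisor at a smooth point of a projective variety is at most its degree. So a section of a line bundle of bounded degree on $X'$, or on $X'\times X'$, is zero as soon as it vanishes to a suitable bounded order at one point. Moreover $\phi$ is \'etale, so orders of vanishing can be read after pull-back to $X$.

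The quadrics containing $X'$ are thus the solutions $q$ of the linear system which says that a jet of $q(\phi_0,\dots,\phi_m)$ at one point $x\notin Z$ vanishes. Next choose $x,y$ with $x,y,x+y\notin Z$. The addition laws of $X'$ are the tuples $(A_j)$ of forms of bidegree $(2,2)$ for which the jets at $(x,y)$ of all the functions
$$A_i(\phi(x),\phi(y))\,\phi_j(x+y)-A_j(\phi(x),\phi(y))\,\phi_i(x+y)$$
vanish. In the same way, for $h\in\mu\cup\{-1\}$, we find the matrix which carries $\phi(x)$ to a multiple of $\phi(hx)$. It is unique up to a scalar. The origin is $\phi(x)+\phi(-x)$.

These linear systems have bounded size. Their solution spaces are defined over $k$ by Lemma \ref{lem_average}, so their reduced echelon bases have entries in $k$. This gives the model.

(2) Choose $x$ with $x,\,x+P\notin Z$, and compute $\phi(P)=\phi(x+P)-\phi(x)$ in the model of $X'$.

(3) Let $(\partial',\eta')\in\HH(X',D')$. Let $\partial$ be the invariant vector field on $X$ with $\phi_*\partial=\partial'$; it is obtained from a jet of $\phi$ at one point. By a small computation we find $\eta$ with $(\lambda_*\partial,\eta)\in\HH(X,D)$. Note that $\lambda$ is separable, and that
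$$\phi^*D'=\lambda^*D+\dv(\phi_0).$$
By Lemma \ref{lem_dR}, both $(\partial,\phi^*\eta'-d(\partial\log\phi_0))$ and $(\partial,\lambda^*\eta)$ lie in $\HH(X,\lambda^*D)$. Therefore
$$\omega=\phi^*\eta'-d(\partial\log\phi_0)-\lambda^*\eta$$
is a regular differential, and
$$\phi^*[\partial',\eta']=\lambda^*[\lambda_*\partial,\eta]+\omega .$$
The first term on the right is known, since $\lambda^*=\sum c_hh^*$ on $\HdR(X)$. The differential $\omega$ is invariant, so it is determined by its value at one point $x\notin Z\cup\phi^{-1}(D')$. This value is computed from second-order jets of the $\phi_j$ and of $\lambda$ at $x$. The divisor $\phi^*D'$ has degree $O_N(L^2)$, so a random $x$ will do. Letting $(\partial',\eta')$ run through a basis gives the matrix of $\phi^*$. \qed

\section{Computation of the Verschiebung}\label{sec_V}

We now prove Theorem \ref{thm_V}. Let $S$ and $M$ be as in Proposition \ref{prop_primes}.

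\subsection{An endomorphism of smooth degree}

Write $M-p$ as a sum of four squares, using the unconditional Las Vegas algorithm of Rabin and Shallit \cite{RS}. Multiplication by the corresponding quaternion is a matrix $\alpha\in M_4(\Z)$ with $\alpha^t\alpha=\alpha\alpha^t=M-p$.

Let $X=J^4\times J^4$, with the product polarization $\psi$. We let $h\in\mu$ act by $h$ on the first factor $J^4$ and by $h^p$ on the second. The map $h\mapsto h^p$ permutes the characters listed in section \ref{sec_CM}. So $X$ satisfies the assumptions of section \ref{sec_quotient}. The Segre embedding gives a model of $X$, and a small computation identifies $\HdR(X)$ with $\HdR(J)^8$. Following \cite{Kani,Robert_SIDH}, we put
$$\Phi=\begin{pmatrix}\alpha&-V\\ F&\alpha^t\end{pmatrix}\in\operatorname{End}(X).$$

\begin{lem}\label{lem_Phi}
The endomorphism $\Phi$ is $R$-linear and satisfies $\Phi^*\psi=M\psi$. Its kernel is
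$$\Ker\Phi=\{(\alpha^tP,-FP):P\in J^4[M]\}.$$
For each $\ell\in S$, the $\ell$-part of $\Ker\Phi$ is isotropic in $X[\ell]$.
\end{lem}

\begin{proof}
Linearity follows from (\ref{eq_semilinear}); this is the reason for twisting the action on the second factor. We have
$$\Phi^\dagger\Phi=\begin{pmatrix}\alpha^t&V\\-F&\alpha\end{pmatrix}\begin{pmatrix}\alpha&-V\\F&\alpha^t\end{pmatrix}=M.$$
Hence $\Phi^*\psi=M\psi$, and $\Ker\Phi$ is an isotropic subgroup of $X[M]$ of order $M^{8g}$. As $M$ is squarefree, its $\ell$-part is isotropic in $X[\ell]$. Finally $\Phi(\alpha^tP,-FP)=(MP,0)$. Since $F$ is injective on points, the displayed set has $M^{8g}$ elements and is the whole kernel.
\end{proof}

Let $\lambda$ be one of the $\lambda_{\ell,i}$ or $\bar\lambda_{\ell,i}$, and put $K(\lambda)=\Ker\Phi\cap X[\lambda]$. By Lemma \ref{lem_Phi}, this group is the image of $J^4[\lambda]$ and has order $\ell^4$. A generator of $J[\lambda]$, provided by Lemma \ref{lem_torsion}, gives four generators of $K(\lambda)$ over $k_\ell$. The group $\Ker\Phi$ is the direct sum of all the $K(\lambda)$.

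\subsection{The chain of isogenies}

Enumerate the $\lambda_{\ell,i}$ as $\lambda_1,\dots,\lambda_t$. Then $t=O_N(L)$ and $\prod_j\lambda_j\bar\lambda_j=M$. Let $X_j$ be the quotient of $X$ by
$$\bigoplus_{i\leq j}K(\lambda_i)\oplus K(\bar\lambda_i),$$
and let $\pi_j:X\to X_j$ be the quotient map. We construct by induction on $j$:
\begin{itemize}
\item a model of $X_j$, for a principal polarization $\psi_j$ satisfying $\pi_j^*\psi_j=(\lambda_1\cdots\lambda_j)^*\psi$;
\item the matrix of $\pi_j^*$ on de Rham cohomology;
\item the images under $\pi_j$ of the generators of $K(\bar\lambda_i)$ for $i>j$, and of the points of $X[3]$.
\end{itemize}
For $j=0$ we only have to list $X[3]$. This is a zero-dimensional system of bounded size, solved in an extension of $k$ of bounded degree.

Assume that the data are known for $j-1$. Let $\ell$ be the norm of $\lambda_j$, and put $r=\lambda_1\cdots\lambda_{j-1}$. The map $\pi_{j-1}$ is $R$-linear, and it is injective on $K(\lambda_j)\oplus K(\bar\lambda_j)$. For $P,Q$ in this group, the Weil pairings satisfy
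$$e_\ell^{\psi_{j-1}}(\pi_{j-1}P,\pi_{j-1}Q)=e_\ell^{\psi}(rP,rQ)=1$$
by Lemma \ref{lem_Phi}. So Proposition \ref{prop_quotient} applies to $X_{j-1}$, with $K_1=\pi_{j-1}K(\lambda_j)$ and $K_2=\pi_{j-1}K(\bar\lambda_j)$. It produces the data for $j$, and (\ref{eq_polarization}) gives the relation between the polarizations.

To push forward a point, we work in the compositum of $k_\ell$ and the field of definition of that point. The isogeny is defined over $k$, so the image is again defined over the original field of the point. In particular, the fields do not grow along the chain.

\subsection{End of the proof}

The separable isogenies $\pi_t$ and $\Phi$ have the same kernel, and $\pi_t^*\psi_t=M\psi=\Phi^*\psi$. Hence
$$\Phi=\iota\circ\pi_t$$
for an isomorphism $\iota:(X_t,\psi_t)\to(X,\psi)$. By (\ref{eq_functorial}), $\iota$ is induced by a projective transformation.

It is the only projective transformation which maps $X_t$ onto $X$ and sends $\pi_t(P)$ to $\Phi(P)$ for all $P\in X[3]$. Indeed, another one would differ from $\iota$ by an automorphism of $(X,\psi)$ acting trivially on $X[3]$. Such an automorphism is the identity, by Serre's lemma \cite[\S21]{Mumford}.

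The points $\Phi(P)$ can be computed directly, using $V=p\,F^{-1}$ on points. So $\iota$ is the unique solution of a polynomial system of bounded size, and we find it by elimination. We obtain the matrix of $\Phi^*=\pi_t^*\iota^*$ on $\HdR(J)^8$. One of its blocks is $-V^*$.

It remains to count the operations.
\begin{itemize}
\item The $O_N(L)$ applications of Lemma \ref{lem_torsion} cost $\widetilde O(L^7)$. Proposition \ref{prop_primes}, the four squares and the computation of $\iota$ cost less.
\item We use $O_N(L^2)$ composita. Each is built, together with the embeddings of its two subfields, by factoring a polynomial of degree $O_N(L)$ over some $k_\ell$. This costs $\widetilde O(L^6)$ each, and $\widetilde O(L^8)$ in all.
\item The chain has $O_N(L)$ steps, and each step calls Proposition \ref{prop_quotient} $O_N(L)$ times. The field $k'$ has degree $O_N(L^2)$ over $\F_p$, so $\log\#k'=O_N(L^3)$. A call thus takes $\widetilde O(L^4)$ field operations of cost $\widetilde O(L^3)$. Rewriting the result in a subfield is linear algebra and costs no more. The total is $\widetilde O(L^9)$.
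\end{itemize}
Every random choice is tested before it is used, so the output is always correct. This proves Theorem \ref{thm_V}. By Lemma \ref{lem_Cartier} and section \ref{sec_Cartier}, Theorems \ref{main_thm_bis} and \ref{main_thm} and their corollaries follow. \qed

\end{document}
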